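\documentclass[11pt,letterpaper]{amsart}

\usepackage{mathtools,amssymb,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oo}{\mathcal{O}}

\numberwithin{equation}{section}

\title[Differential Brauer classes without residues]
{The Brauer--Manin conditions of differential Brauer classes,
without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective variety over a global field of
characteristic $p>0$. A section of $\Omega^1_X/B_{n,X}$ gives a family of
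$p$-torsion Brauer classes, and Valloni proved that an adelic point is
orthogonal to this family exactly when a certain adelic differential form is
global. We give a short proof of this theorem in which the local invariants
of these classes are never computed. Residues and the self-duality of the
adeles are replaced by the pigeonhole principle. Projectivity is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field of characteristic $p>0$, with completions $K_v$ and
adele ring $\A_K$, and let $X/K$ be a smooth variety. A point
$(x_v)\in X(\A_K)$ is \emph{orthogonal} to a class $\alpha\in\Br(X)$ if
$\sum_v\inv_v\alpha(x_v)=0$. Even for a K3 surface, the group $\Br(X)[p]$ can
be infinite modulo constants, so one would like to treat infinitely many such
conditions at once. Valloni \cite{Val} showed how to do this for classes that
come from differential forms.

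We write $\Omega^1_X$ for the differentials of $X$ over $\Ff_p$, $C$ for the
Cartier operator, and $B_{n,X}\subset\Omega^1_X$ for the sheaf of forms on
which $C^n$ is defined and vanishes. A section $\omega$ of
$\Omega^1_X/B_{n,X}$ has a class $[\omega]\in\Br(X)[p]$, and at a point
$x_v\in X(K_v)$ it has a pullback
$\omega|_{x_v}\in\Omega^1_{K_v}/B_{n,K_v}$; see
Section~\ref{sec classes}. The purpose of this note is to give a simpler proof
of the main theorem of \cite{Val}.

\begin{thm}[{\cite[Theorem~1.1]{Val}}]\label{main}
Fix $n\geq0$ and a section $\omega\in H^0(X,\Omega^1_X/B_{n,X})$. For
$(x_v)\in X(\A_K)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(x_v)$ is orthogonal to $[t^{p^n}\omega]$ for all $t\in K$;
\item there is a form in $\Omega^1_K$ whose image in $\Omega^1_{K_v}$ is
$C^n(\omega|_{x_v})$ for every place $v$.
\end{enumerate}
\end{thm}

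\subsection{The method}
The proof in \cite{Val} passes through residues. It determines the cokernel
of $1-C$ on $\Omega^1_{K_v}$ by solving for Laurent coefficients, and it
writes each local invariant as the trace of a residue, which is Schmid's
formula \cite[XIV, \S5]{Serre}. The global step is then quoted from Weil's
proof of the duality theorem for adeles \cite[Theorem~2.1.1]{Weil}: the
annihilator of $K$ under the residue pairing is $\Omega^1_K$.

We use none of these three steps, and work with the Brauer pairing itself.
Locally, besides the defining relation $[C\theta]=[\theta]$, we only need to
know that integral forms have trivial class and that some form has nontrivial
class. Globally, put $\eta=(C^n(\omega|_{x_v}))_v$. As in Dirichlet's
approximation theorem, the pigeonhole principle gives $t\in K^\times$ and
$\sigma\in\Omega^1_K$ such that $t\eta-\sigma$ is small. A small form
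orthogonal to $K$ is orthogonal to every adele, and so it is zero. Thus (i)
forces $\eta=\sigma/t$.

Two global facts enter: $\A_K/K$ is compact, and the local invariants of a
class in $\Br(K)$ add up to zero. Over a function field each has a proof of a
few lines, which we include.

\subsection{Earlier work}
The classes $[\omega]$ for general $n$, the statement of Theorem~\ref{main},
and the use of $C^n$ to remove the exponent $p^n$ are due to Valloni, who
credits a computation of Harari and Voloch \cite[Proposition~2.1]{HV} as the
inspiration for the proof. Related conditions on differential forms appear in
the work of Creutz and Voloch \cite{CV} on Frobenius descent. The theorem is
applied in \cite{Val} to supersingular K3 surfaces and to varieties with many
$1$-forms, in \cite{BV} to Raynaud surfaces, and in \cite{Val2} to weak
approximation on a K3 surface in characteristic two. We know of no proof other
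than the original one.

Our global step is adapted from Tate's thesis \cite[Theorem~4.1.4]{Tate},
where the annihilator of a number field in its adeles is found by playing the
compactness of $\A_K/K$ against the infinitude of $K$. Tate does this after
identifying $\A_K$ with its character group by means of explicit local
characters. Our contribution is to observe that the idea applies directly to
the Brauer pairing, and that neither this identification nor a formula for the
local characters is then required.

\section{Differential Brauer classes}\label{sec classes}

In this section we recall the definition of $[\omega]$ and prove the local
facts that we need.

\subsection{Preliminaries}
Let $Y$ be a smooth variety over a field of characteristic $p$; the spectrum
of a field is allowed. Let $Z^1_Y\subset\Omega^1_Y$ be the sheaf of closed
forms. The Cartier operator $C\colon Z^1_Y\to\Omega^1_Y$ is additive, commutes
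with pullback, and satisfies
\[
C(f^p\theta)=fC(\theta),\qquad C(df)=0,\qquad C(f^{p-1}df)=df.
\]
Put $B_{0,Y}=0$ and $B_{n+1,Y}=\{\theta\in Z^1_Y: C\theta\in B_{n,Y}\}$. Then
$B_{n,Y}$ is preserved by pullback and by multiplication by $p^n$-th powers.

On the small \'etale site of $Y$ one has Cartier's exact sequences
\begin{gather*}
0\to\Omega^1_{Y,\log}\to Z^1_Y\xrightarrow{1-C}\Omega^1_Y\to0,\\
0\to\G_m\xrightarrow{\ p\ }\G_m\xrightarrow{\dlog}\Omega^1_{Y,\log}\to0.
\end{gather*}
(See \cite[III, Proposition~4.14]{Milne} for a perfect ground field. The
general case follows because $Y$ is locally a filtered limit of smooth affine
$\Ff_p$-schemes.) By definition, $\theta\mapsto[\theta]$ is the composite of
their connecting maps
\begin{equation}\label{eq def}
H^0(Y,\Omega^1_Y)\longrightarrow
H^1_{\mathrm{\acute{e}t}}(Y,\Omega^1_{Y,\log})
\longrightarrow\Br(Y)[p].
\end{equation}
It commutes with pullback, and it kills the image of $1-C$, that is,
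\begin{equation}\label{eq C}
[C\theta]=[\theta]\qquad\text{for every closed form }\theta.
\end{equation}
In particular, $[\theta]=[C^n\theta]=0$ if $\theta$ is a section of $B_{n,Y}$.
So the local lifts of a section $\omega$ of $\Omega^1_Y/B_{n,Y}$ have Brauer
classes which agree on overlaps. Since $\Br$ is a Zariski sheaf on the regular
scheme $Y$ \cite[\S3.5]{CTS}, they glue to a class in $\Br(Y)[p]$. This is the
class $[\omega]$ of \cite{Val}.

\subsection{Local fields}
Let $\Oo_v\subset K_v$ be the ring of integers and let $\pi$ be a uniformizer.
The elements $1,\pi,\dots,\pi^{p-1}$ are a basis of $\Oo_v$ over $\Oo_v^p$ and
of $K_v$ over $K_v^p$. Hence $\Omega^1_{\Oo_v}=\Oo_v\,d\pi$ and
$\Omega^1_{K_v}=K_v\,d\pi$ are free of rank one, every form is closed, and
\[
C\Bigl(\sum_{i=0}^{p-1}f_i^p\,\pi^i\,d\pi\Bigr)=f_{p-1}\,d\pi .
\]
It follows that $C$ preserves $\Omega^1_{\Oo_v}$. Moreover
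$B_{n,K_v}=\ker C^n$, so $C^n$ is well defined on $\Omega^1_{K_v}/B_{n,K_v}$.

\begin{lemma}\label{local}
The map $\Omega^1_{K_v}\to\Br(K_v)$, $\theta\mapsto[\theta]$, is zero on
$\Omega^1_{\Oo_v}$, but it is not identically zero.
\end{lemma}

\begin{proof}
A form in $\Omega^1_{\Oo_v}$ can be written as $f\dlog\pi$ with
$f\in\pi\Oo_v$. By Hensel's lemma $f=h^p-h$ for some $h\in\Oo_v$. Then
$f\dlog\pi=(1-C)(h^p\dlog\pi)$, and this has trivial class by \eqref{eq C}.

On the \'etale site of $K_v$ we have $Z^1=\Omega^1\cong\G_a$, and
$H^1(K_v,\G_a)=0$. So the first map in \eqref{eq def} is surjective for
$Y=\Spec(K_v)$. The second is surjective by its long exact sequence, and
$\Br(K_v)[p]\cong\Z/p\Z$ is nonzero.
\end{proof}

\section{The Brauer--Manin obstruction}

Let $\Omega^1_{\A_K}$ be the restricted product of the $\Omega^1_{K_v}$ with
respect to the $\Omega^1_{\Oo_v}$, and put
\[
\widehat\Oo=\prod_v\Oo_v\subset\A_K,\qquad
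\widehat\Omega=\prod_v\Omega^1_{\Oo_v}\subset\Omega^1_{\A_K}.
\]
Choose $z\in K$ such that $K$ is finite and separable over $k=\Ff_p(z)$. The
form $dz$ is a basis of $\Omega^1_K$ and of every $\Omega^1_{K_v}$, and it has
finitely many zeros and poles. Multiplication by $dz$ therefore identifies the
pair $K\subset\A_K$ with the pair $\Omega^1_K\subset\Omega^1_{\A_K}$,
topologies included. The next two lemmas are classical.

\begin{lemma}\label{compact}
The group $\A_K/K$ is compact, and there is an idele $a$ such that
$\A_K=K+a^{-1}\widehat\Oo$.
\end{lemma}

\begin{proof}
Partial fractions give $\A_k=k+\prod_w\Oo_w$, where $w$ runs over the places
of $k$, so $\A_k/k$ is compact. As $\A_K=\A_k\otimes_kK$
\cite[\S14]{Cassels}, the group $\A_K/K\cong(\A_k/k)^{[K:k]}$ is compact too.
The open subgroup $K+\widehat\Oo$ thus has finite index in $\A_K$. Take for
$a$ an idele in $\widehat\Oo$ which clears the denominators of a set of coset
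representatives.
\end{proof}

\begin{lemma}\label{reciprocity}
Every $\alpha\in\Br(K)$ satisfies $\sum_v\inv_v\alpha=0$.
\end{lemma}

\begin{proof}
Let $\Ff_q$ be the constant field of $K$. Tsen's theorem says that
$\Br(K\overline{\Ff}_q)=0$, so some $K\Ff_{q^m}$ splits $\alpha$. Hence
$\alpha$ is a cyclic class $(\chi,g)$, where $g\in K^\times$ and $\chi$ is the
character of $\mathrm{Gal}(K\Ff_{q^m}/K)$ sending Frobenius to $1/m$
\cite[XIV, \S1]{Serre}. Since $\chi$ is unramified everywhere, the definition
of the local invariant gives
$\inv_v\alpha=v(g)\chi(\mathrm{Frob}_v)=v(g)\deg(v)/m$. These add up to zero
because the divisor of $g$ has degree zero.
\end{proof}

We now define a homomorphism
\[
\lambda\colon\Omega^1_{\A_K}\longrightarrow\Q/\Z,\qquad
\lambda\bigl((\theta_v)_v\bigr)=\sum_v\inv_v[\theta_v].
\]
By Lemma~\ref{local} the sum is finite and $\lambda(\widehat\Omega)=0$. By
Lemma~\ref{reciprocity}, $\lambda(\Omega^1_K)=0$.

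\begin{proof}[Proof of Theorem~\ref{main}]
Put $\eta_v=C^n(\omega|_{x_v})$. We first check that $\eta=(\eta_v)_v$ lies in
$\Omega^1_{\A_K}$. Cover $X$ by finitely many affine opens on each of which
$\omega$ lifts to a finite sum $\sum_j f_j\,dg_j$. Spread out $X$, the cover
and the functions $f_j,g_j$ over a ring of $S$-integers of $K$. For almost all
$v$, the point $x_v$ extends to an $\Oo_v$-point of the model, and this
factors through a member of the cover because $\Oo_v$ is local. For these $v$,
the class $\omega|_{x_v}$ has a representative in $\Omega^1_{\Oo_v}$, so
$\eta_v\in\Omega^1_{\Oo_v}$.

For any $v$, let $\theta_v\in\Omega^1_{K_v}$ be the pullback of a lift of
$\omega$ near $x_v$. For $t\in K$, functoriality and \eqref{eq C} give
\[
[t^{p^n}\omega](x_v)=[t^{p^n}\theta_v]=[C^n(t^{p^n}\theta_v)]=[t\eta_v].
\]
So (i) says that $\lambda(K\eta)=0$, while (ii) says that
$\eta\in\Omega^1_K$. Since $\lambda(\Omega^1_K)=0$, (ii) implies (i).

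Conversely, suppose that $\lambda(K\eta)=0$, and let $a$ be the idele of
Lemma~\ref{compact}. The subgroup $a\widehat\Omega$ is open, so
$\Omega^1_{\A_K}/(\Omega^1_K+a\widehat\Omega)$ is compact and discrete, hence
finite. As $K$ is infinite, there are $t_1\neq t_2$ in $K$ such that $t_1\eta$
and $t_2\eta$ have the same image in this group. With $t=t_1-t_2$ we obtain
\[
\xi\coloneqq t\eta-\sigma\in a\widehat\Omega
\qquad\text{for some }\sigma\in\Omega^1_K.
\]
Then
\[
\A_K\,\xi\;=\;K\xi+a^{-1}\widehat\Oo\,\xi
\;\subset\;K\eta+\Omega^1_K+\widehat\Omega\;\subset\;\ker\lambda .
\]
If some component $\xi_v$ were nonzero, $\A_K\,\xi$ would contain the whole
factor $\Omega^1_{K_v}=K_v\xi_v$. But $\lambda$ is nonzero on this factor, by
Lemma~\ref{local} and the injectivity of $\inv_v$. Therefore $\xi=0$, and
$\eta=\sigma/t\in\Omega^1_K$.
\end{proof}

\subsection{Relation with the residue pairing}
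The last paragraph of the proof applies to every $\eta\in\Omega^1_{\A_K}$. If
one now brings in Schmid's formula, which identifies $\lambda$ with
$\frac1p\sum_v\Tr\circ\Res_v$ up to a sign convention, one finds that
$\Omega^1_K$ is the annihilator of $K$ under the residue pairing. The duality
statement quoted in \cite{Val} is thus a consequence of the argument above,
and not one of its inputs.

\end{document}
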